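\documentclass{epl}
\usepackage{amsmath}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\title{Noise-crosscorrelations and an equipartition transition in a
Burgers-like model for Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Equipartition transition in a model for Magnetohydrodynamics}
\institute{}
\begin{document}
\maketitle
\begin{abstract}
We determine exactly how noise crosscorrelations affect the long-wavelength
ratio of magnetic to kinetic fluctuations in the Burgers-like model for
magnetohydrodynamics (MHD) at unit magnetic Prandtl number. Mode coupling
theory predicts that this ratio varies continuously with the
crosscorrelations in the strong coupling phase. We prove that it does not.
For every dimension $d\geq3$ and every nondegenerate short range noise, the
ratio is given by an explicit convergent series below the coupling $g_2$ at
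which two replicas bind. It is exactly one for all $g\geq g_2$, a range
that contains the whole rough phase. The main step shows that the effective
noise strength of the KPZ equation in a large box tends to the two-replica
scattering amplitude, finite or infinite, at every coupling. In $d=1$ the
ratio approaches one at least as fast as a power of the system size.
\end{abstract}

The regimes of MHD turbulence are distinguished by the ratio $E_b/E_v$ of
magnetic to kinetic energy, so one would like to know which features of the
forcing fix it. The Burgers-like model of Ref.~\cite{jkb} is the simplest
setting for this question. Basu \cite{basu} drove it with crosscorrelated
noises and identified $E_b/E_v$ with the ratio of the renormalised noise
strengths. His mode coupling calculation gave $1-2\beta$ in the strong
coupling phase, where $\beta$ is the squared relative crosscorrelation.
Basu and Frey \cite{bf1,bf2} developed this into a family of continuously
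varying universality classes, with numerical support in $1d$. On the other
hand, Roy {\em et al.}~\cite{roy} argued heuristically, in $1d$ and for
independent velocity and magnetic noises of unequal strengths, that the two
Els\"asser fields become independent at large scales. In this letter we
compute the ratio without approximation, at all couplings, for $d\geq3$. We
find a sharp transition. Crosscorrelations change the ratio at weak
coupling, but above a threshold that does not depend on them there is exact
equipartition. We also obtain a bound on $E_b/E_v$ at each wavevector in
every dimension, and deduce equipartition in $1d$.

We write the velocity and the magnetic field as ${\bf u}=\nabla h$ and
${\bf b}=\nabla\phi$. As in the strong coupling calculations of
Refs.~\cite{basu,bf1}, we take equal viscosities and equal couplings:
\begin{equation}
\partial_th+\frac{\lambda}{2}(\nabla h)^2+\frac{\lambda}{2}(\nabla\phi)^2
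=\nu\nabla^2h+\eta_1,\qquad
\partial_t\phi+\lambda\nabla h\cdot\nabla\phi=\nu\nabla^2\phi+\eta_2 .
\label{model}
\end{equation}
The fields start flat in a periodic box of side $L$ and volume $V=L^d$. The
noises are Gaussian and white in time, with autospectra $2D_1\hat\psi^2$ and
$2D_2\hat\psi^2$ and cross spectrum $2i\tilde D(k)\hat\psi^2$. The cutoff
$\psi(x)\geq0$ is smooth, even and compactly supported, with $\int\psi=1$.
The function $\tilde D$ is real, odd and continuous almost everywhere, for
instance a multiple of ${\rm sgn}\,k_1$. Any such noise obeys
$\tilde D^2\leq D_1D_2$. We assume that it is nondegenerate,
$\sup\tilde D^2<D_1D_2$.

Following Erta\c{s} and Kardar \cite{ek}, we set
$h^\pm=-\lambda(h\pm\phi)/2\nu$ and measure time in units of $1/2\nu$. Then
\begin{equation}
\partial_th^\pm=\tfrac12\nabla^2h^\pm+\tfrac12(\nabla h^\pm)^2+\xi^\pm,
\qquad \xi^\pm=\sqrt g\,\psi*\dot W^\pm,\qquad
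g=\frac{\lambda^2(D_1+D_2)}{4\nu^3}.
\label{kpz}
\end{equation}
Each $\dot W^\pm$ is a standard white noise, because $\tilde D$ is odd and
cancels from its spectrum. So each $h^\pm$ obeys the ordinary KPZ equation,
with noise covariance $R=g\,\psi*\psi$. The crosscorrelations enter only
through the cross spectrum of $\dot W^+$ and $\dot W^-$,
\begin{equation}
A(k)=\frac{D_1-D_2-2i\tilde D(k)}{D_1+D_2},\qquad
\kappa\equiv\sup_k|A(k)|<1 .
\end{equation}
Let $\E$ denote the noise average and let
$h_k^\pm=V^{-1/2}\int e^{-ik\cdot x}(h^\pm-\E h^\pm)\,dx$. Put
$S(k,t)=\E|h_k^\pm|^2$ and $S_\times(k,t)=\E\,h_k^+h_{-k}^-$. The energy
ratio at wavevector $k$ is
$(S-{\rm Re}\,S_\times)/(S+{\rm Re}\,S_\times)$. At $k=0$ the limits
$\Gamma(L)=\lim_{t\to\infty}S/t$ and
$\Gamma_\times(L)=\lim_{t\to\infty}S_\times/t$ are the renormalised noise
strengths of $h^\pm$ in the steady state. The renormalised $D_2/D_1$ at
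scale $L$ is therefore
\begin{equation}
\mathcal E(L)=\lim_{t\to\infty}\frac{\Var\int\phi\,dx}{\Var\int h\,dx}
=\frac{\Gamma-\Gamma_\times}{\Gamma+\Gamma_\times}.
\end{equation}

To state the result, define for $d\geq3$, with $q_0=q_{n+1}=0$,
\begin{equation}
a_\times=\sum_{n\geq0}g^{n+1}\int\prod_{j=1}^n
\frac{d^dq_j}{(2\pi)^dq_j^2}\,\prod_{j=0}^n(A\hat\psi^2)(q_{j+1}-q_j).
\label{born}
\end{equation}
Let $a$ be the same series with $A=1$. It is the zero-energy scattering
amplitude of two replicas: $a=\int Rw$, where
$w=\sum_n(\mathcal GR)^n1$ and $\mathcal G=(-\nabla^2)^{-1}$. Define $g_2$
by $\|R^{1/2}\mathcal GR^{1/2}\|=g/g_2$. This compact operator has a
nonnegative top eigenfunction, so $a$ is finite for $g<g_2$, diverges as
$(g_2-g)^{-1}$, and is infinite for $g\geq g_2$. Our main result is that,
for every $d\geq3$,
\begin{equation}
\lim_{L\to\infty}\mathcal E(L)=
\begin{cases}(a-a_\times)/(a+a_\times),& g<g_2,\\ 1,& g\geq g_2.\end{cases}
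\label{main}
\end{equation}
It follows from two statements that we prove below. First, for all $d$, $g$,
$L$, $k$ and $t$,
\begin{equation}
\frac{|S_\times(k,t)|}{S(k,t)}\leq
\kappa\left(\frac{gt}{S(k,t)}\right)^{\theta},\qquad
\theta=\frac{1-\kappa}{1+\kappa}.
\label{ineq}
\end{equation}
In particular $|\Gamma_\times|/\Gamma\leq\kappa(g/\Gamma)^\theta$. Second,
for $d\geq3$ and $L\to\infty$,
\begin{equation}
\Gamma\to a\in(0,\infty]\quad\mbox{for every }g>0,\qquad
\Gamma_\times\to a_\times\quad\mbox{for }g<g_2 .
\label{limits}
\end{equation}
For a single KPZ equation in infinite space, Edwards--Wilkinson scaling with
noise strength $a$ is known for $g<g_2$ \cite{cnn,lz}. Larger fluctuations
are known for lattice polymers in the weak disorder phase above this
threshold \cite{junk}. We know of no published result that covers all
couplings, and this is where most of the work lies.

We begin with the directed polymer representation, dropping the label $\pm$
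when only one field appears. The function $Z=e^{h^\pm-R(0)t/2}$ solves the
It\^o equation $\partial_tZ=\frac12\nabla^2Z+\xi Z$. Its propagator
$Z_{t,s}(x,y)$ has as its mean the heat kernel $G_{t-s}(x-y)$. Let $\F_s$
denote the noise up to time $s$. We use the following known facts at fixed
$L$ \cite{sinai,rosati,gk}. The normalised solution $Z/\int Z$ forgets its
initial condition and converges in the supremum norm to a stationary process
$\rho_t(x)$ determined by $\F_t$. Its law is invariant under translations
and under $x\to-x$, and $\sup\rho_t$ and $\sup\rho_t^{-1}$ have finite
moments of all orders. Time reversal gives an independent copy
$\tilde\rho_t$, determined by the noise after $t$. An infinitely long
polymer has density $p_t=\rho_t\tilde\rho_t/\int\rho_t\tilde\rho_t$ at time
$t$. We define
\begin{equation}
\pi_t=\E[p_t|\F_t],\qquad m=\sqrt g\,V\psi*\pi_0,\qquad
\gamma T=-\E\ln\int Z_{0,-T}\,\rho_{-T}\,dx .
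\end{equation}
The constant $\gamma=\gamma(L)\geq0$ is independent of $T$. It is the gap
between the annealed and quenched free energies.

Let $p_s^{t,x}$ be the density at time $s$ of the polymer that runs from
$(t,x)$ back to the flat initial state. The Clark--Ocone formula gives
$h_k=\int K(s,y)\,W(ds,dy)$, with
\begin{equation}
K(s,y)=\sqrt{g/V}\int dx\,e^{-ik\cdot x}\,
\E[\psi*p_s^{t,x}(y)|\F_s].
\label{co}
\end{equation}
As $s$ and $t-s$ grow, $p_s^{t,x}$ approaches $p_s$. Bounded convergence
then gives, as in Ref.~\cite{dgk},
\begin{equation}
\Gamma=\E\,m(0)^2,\qquad \Gamma_\times=V^{-1}\,\E\int m^+\,(Am^-)\,dx ,
\label{gam}
\end{equation}
where $A$ acts as a Fourier multiplier.

To prove Eq.~(\ref{ineq}), expand $h_k$ and $K$ in Wiener chaos, with
components $h_{k,n}$ and $K_n$. The $n$th chaos contributes to $S_\times$
through the tensor power $A^{\otimes n}$, whose norm is at most $\kappa^n$.
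Nelson's hypercontractive inequality \cite{nelson} states that
$\sum_n\kappa^n\|K_n\|_2^2\leq\|K\|_{1+\kappa}^2$, with norms taken over the
noise. Combining it with H\"older's inequality, we get
\begin{equation}
|S_\times|\leq\sum_{n\geq1}\kappa^n\|h_{k,n}\|_2^2
\leq\kappa\int\|K\|_{1+\kappa}^2\,ds\,dy
\leq\kappa\Big(\int\|K\|_1^2\,ds\,dy\Big)^\theta S^{1-\theta}.
\label{hyper}
\end{equation}
Now $p_s^{t,x}\geq0$, and translation invariance gives
$\E\int p_s^{t,x}(y)\,dx=1$. Hence $\|K\|_1^2\leq g/V$, which proves
Eq.~(\ref{ineq}). The technique is that of Benjamini, Kalai and Schramm
\cite{bks}, applied to martingale increments in the manner of Falik and
Samorodnitsky and of van Handel \cite{fs}. Ref.~\cite{aht} uses related
ideas for last passage percolation. Eq.~(\ref{hyper}) also gives
$|S_\times|\leq\kappa S$, so the spectra of $h$ and $\phi$ stay within
constant factors of the KPZ spectrum $S$. Their roughness exponent,
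roughening transition and upper critical dimension are thus exactly those of
the KPZ equation.

We next relate $m$ to the two-replica problem. Fix $T$, and put
$Z_T(x)=\int Z_{0,-T}(x,y)\,dy$ and $\zeta_T=\sqrt g\,\psi*Z_T$. Consider
two probability densities for the noise together with two points $x,y$:
\begin{equation}
Q=\pi_0(x)\,\frac{Z_{0,-T}(x,y)\rho_{-T}(y)}{(Z_{0,-T}\rho_{-T})(x)},\qquad
Q'=Z_{0,-T}(x,y)\,\pi_{-T}(y).
\end{equation}
Here $Q$ is the joint density of the polymer at times $0$ and $-T$, averaged
over the noise after time $0$. We have
\begin{equation}
\ln\frac{Q}{Q'}=\ln\frac{\pi_0(x)}{\rho_0(x)}
-\ln\frac{\pi_{-T}(y)}{\rho_{-T}(y)}-\ln\int Z_{0,-T}\,\rho_{-T}.
\end{equation}
Under $Q$, the point $x$ has density $\pi_0$ given $\F_0$, and $y$ has
density $\pi_{-T}$ given $\F_{-T}$. By stationarity the first two terms have
equal means and cancel. The relative entropy of $Q$ with respect to $Q'$ is
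therefore exactly $\gamma T$. Now keep only $x$ and the noise in $[-T,0]$.
The marginal of $Q'$ is $Z_T(x)/V$, so Pinsker's inequality gives
\begin{equation}
\E|m_T(0)-\zeta_T(0)|\leq\sqrt{2g\gamma T},
\label{pinsker}
\end{equation}
where $m_T$ is the average of $m$ given the noise in $[-T,0]$.

The correlation $\E Z_T^+(x)Z_T^-(0)$ evolves under $\nabla^2+R_\times$,
where $\hat R_\times=gA\hat\psi^2$. By Duhamel's expansion,
$V^{-1}\E\int\zeta_T^+(A\zeta_T^-)$ is the series (\ref{born}) with two
changes. The integrals become Riemann sums, and $\prod q_j^{-2}$ becomes the
integral of $\prod e^{-t_jq_j^2}$ over $t_j\geq0$, $\sum t_j\leq T$. The
$n$th term is $O((CT)^n/n!)$ uniformly in $L$, so the series has a limit
$a_{\times,T}$ as $L\to\infty$. In the same way $\E\zeta_T(0)^2\to a_T$. As
$T\to\infty$, $a_T$ increases to $a$. If $a<\infty$, dominated convergence
gives $a_{\times,T}\to a_\times$.

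Suppose that $\Gamma$ stays bounded and $\gamma\to0$ along some sequence of
sizes. Then $m_T-\zeta_T$ is bounded in $L^2$ and, by Eq.~(\ref{pinsker}),
tends to zero in $L^1$. It therefore tends to zero in $L^{4/3}$. Since
$\E\zeta_T^4\leq g^2e^{6R(0)T}$, we obtain
$\E m\zeta_T=\E m_T\zeta_T\to a_T$. Along that sequence,
\begin{equation}
0\leq\E\,[m(0)-\zeta_T(0)]^2=\Gamma-a_T+o(1).
\label{proj}
\end{equation}

Consider now the weak coupling regime $g<g_2$. We use a theorem of Chen
\cite{chen}: if $\ln\mathcal Z$ is a convex Lipschitz function of a Gaussian
vector, then $n^{-1}\ln\E\mathcal Z^n$ is convex in $n$. It extends to our
noise by conditioning on finitely many modes. For a partition function with
$\E\mathcal Z=1$, compare the slope at $n=0$ with the chords over $[0,1]$
and $[1,2]$. This gives
\begin{equation}
\Var\ln\mathcal Z\leq-2\,\E\ln\mathcal Z\leq\ln\E\mathcal Z^2 .
\label{chen}
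\end{equation}
Take $\mathcal Z=V^{-1}\int Z$. At fixed $L$, its logarithm differs from the
spatial average of $\ln Z$ by an amount bounded in $L^2$ as $t\to\infty$.
Hence $\Gamma/V\leq2\gamma\leq\Lambda$, where $\Lambda$ is the top
eigenvalue of $\nabla^2+R$ in the box.

To bound $\Lambda$, let $\mathcal G_L$ be the periodic Green function with
zero mean. By scaling it differs from $\mathcal G$ by $O(L^{2-d})$. So for
some $\epsilon=O(L^{2-d})$, the function $w_L=1-\epsilon+\mathcal G_L(Rw)$
lies between $w-2\epsilon$ and $w$ in the box. Since $w\geq1$,
\begin{equation}
(\nabla^2+R)w_L=\frac aV+R(w_L-w)\leq\frac{a}{V(1-2\epsilon)}\,w_L .
\end{equation}
As $w_L>0$, this implies $V\Lambda\leq a/(1-2\epsilon)$. Thus $\gamma\to0$
and $\limsup\Gamma\leq a$. Eq.~(\ref{proj}) now gives $\Gamma\to a$ and
$\limsup\E(m-\zeta_T)^2\leq a-a_T$. In Eq.~(\ref{gam}) we may therefore
replace $m^\pm$ by $\zeta_T^\pm$, with an error at most
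$2\sqrt{a(a-a_T)}+o(1)$. Letting $T\to\infty$ gives
$\Gamma_\times\to a_\times$, which proves Eq.~(\ref{limits}) for $g<g_2$.

For $D_1=D_2$ and constant $\beta=(\tilde D/D_1)^2$, the expansion of
Eq.~(\ref{main}) begins
\begin{equation}
\mathcal E(\infty)=1-2\beta g\int\frac{d^dq}{(2\pi)^d}
\frac{\hat\psi(q)^4}{q^2}+O(g^2).
\end{equation}
This has the form found in Ref.~\cite{basu}, but with a nonuniversal
coefficient. In general $|a_\times|$ is at most the value of $a$ at the
coupling $\kappa g$, so it stays bounded as $g\to g_2$. The ratio therefore
reaches one continuously, with $\mathcal E(\infty)-1=O(g_2-g)$. In infinite
space Eq.~(\ref{chen}) also gives $\Var\,h^\pm\leq\ln w(0)$ for $g<g_2$, so
the rough phase lies within $g\geq g_2$. For lattice polymers the weak
disorder phase is known to extend strictly beyond $g_2$ \cite{bs}. This
suggests that equipartition sets in before the interface roughens.

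We turn to strong coupling, $g\geq g_2$, where we must show that
$\Gamma\to\infty$. It is enough to prove the following claim: {\em if
$d\geq3$ and $\Gamma$ is bounded along a sequence $L\to\infty$, then
$\gamma\to0$ along that sequence}. Indeed, Eq.~(\ref{proj}) would then give
$\liminf\Gamma\geq a_T$ for every $T$, which is impossible when $a=\infty$.
The idea is that a bounded $\Gamma$ leaves the polymer indifferent to the
large-scale landscape, and that this is incompatible with localisation. The
proof has five steps. Constants $C$ may depend on $d$, $g$, $\psi$ and the
bound on $\Gamma$, but not on $L$.

Switch off the noise during $0<t<2$, and let $\langle\cdot\rangle$ be the
average over the resulting infinitely long polymer $X_t$. Its position
$X=X_1$ has density $q\propto e^{F+\tilde F}$, where
\begin{equation}
F=\ln G_1*\rho_0,\qquad \tilde F=\ln G_1*\tilde\rho_2
\end{equation}
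are independent and have the same law. The true polymer is recovered by
inserting the weight $e^H/\langle e^H\rangle$, with
$H=\int_0^2\xi(t,X_t)\,dt-R(0)$. Put $\omega=V\,\E[q|\F_0]$ and
$\omega_T=\E[\omega|\F_{-T}]$. Both have spatial mean one.

(i) {\em The field $\omega$ is flat on large scales.} We bound separately
the effects of recent and of remote noise.

For $s<0$, the derivative of $\langle e^{-ik\cdot X}\rangle$ with respect to
$\dot W(s,y)$ is $\sqrt g$ times the polymer covariance of $e^{-ik\cdot X}$
and $\psi(X_s-y)$. Its modulus is at most
$2\sqrt g\,\langle\psi(X_s-y)\rangle$. By Jensen's inequality, the average
of $e^H/\langle e^H\rangle$ over the noise in $(0,2)$ is at least
$e^{-R(0)}$ for every path. The Clark--Ocone kernel of
$\langle e^{-ik\cdot X}\rangle$ at time $s$ is therefore bounded by
$2e^{R(0)}\sqrt g\,\psi*\pi_s$. (This domination is in the spirit of
Newman's covariance inequality \cite{newman}.) By Eq.~(\ref{gam}), each
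Fourier coefficient $V^{-1}\int e^{-ik\cdot x}(\omega-\omega_T)\,dx$ has
mean square at most $CT/V$. The coefficient at $k=0$ vanishes. Hence
\begin{equation}
\E|G_{r^2}*(\omega-\omega_T)(0)|^2\leq\frac{CT}{V}\sum_{k\neq0}e^{-k^2r^2}
\leq CTr^{-d}.
\label{recent}
\end{equation}

For the remote noise we use Galilean, or statistical tilt, symmetry
\cite{svbo}. Lift the paths to infinite space and put $\tau=T+1$ and
$\Delta=X_1-X_{-T}$. Displace the noise at time $s>-T$ by $v(s+T)/\tau$, and
displace $\tilde F$ by $v$. This preserves their joint law given $\F_{-T}$.
It turns a shift of $X$ by $v$ into the path weight
$\exp(-v\cdot\Delta/\tau-v^2/2\tau)$. If $q_v$ denotes the density of $X$
under the reweighted measure, it follows that
\begin{equation}
\omega_T(x+v)=V\,\E[q_v(x)|\F_{-T}],\qquad
\E\ln\langle e^{-v\cdot\Delta/\tau}\rangle=v^2/2\tau .
\end{equation}
The second identity says that the total partition function keeps its law.
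The relative entropy of the original path measure with respect to the
reweighted one is
$\langle v\cdot\Delta\rangle/\tau+\ln\langle e^{-v\cdot\Delta/\tau}\rangle$.
Adding the entropies for $v$ and $-v$ shows that each has mean at most
$v^2/\tau$. Pinsker's inequality then gives
$\E|\omega_T(v)-\omega_T(0)|\leq|v|\sqrt{2/T}$.

Together with Eq.~(\ref{recent}), this bounds
$\E|(G_{r^2}-G_{4r^2})*\omega(0)|$ by
$C(rT^{-1/2}+T^{1/2}r^{-d/2})$. Choosing $T=r^{1+d/2}$ makes the bound
$Cr^{-(d-2)/4}$. For $d\geq3$ we can sum over the scales $r,2r,4r,\dots$ to
get
\begin{equation}
\E|G_{r^2}*\omega(0)-1|\leq Cr^{-1/4},\qquad r\geq1 .
\label{flat}
\end{equation}
From now on $\E$ and the probability $\PP$ also cover the sampled polymer.
Let $X'=X+y$, where $y$ is independent with density $G_{r^2}$.
Eq.~(\ref{flat}) says that the law of $\rho_0(X'+\cdot)$ is within
$Cr^{-1/4}$, in total variation, of the law of $\rho_0$.

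(ii) {\em Large height differences seen from $X$ have almost no preferred
sign.} Write $\delta_vF=F(X+v)-F(X)$. For $M\geq1$ let
$\sigma(x)=\max\{-1,\min\{1,x/M\}\}$. We show that, uniformly in $v$,
\begin{equation}
|\E\,\sigma(\delta_vF)|=|\E\,\sigma(\delta_v\tilde F)|\leq CM^{-1/9}.
\label{sign}
\end{equation}
We need a bound on the local variation of $F$. The function $F(x)+x^2/2$ is
convex, and $G_1(x-x')\leq2^{d/2}e^{x^2/2}G_2(x')$. These two facts give
\begin{equation}
|F(x+y)-F(x)|\leq U(x)+2y^2,\qquad
U=\ln\frac{2^{d/2}G_2*\rho_0}{G_1*\rho_0}\geq0 .
\label{osc}
\end{equation}
At a fixed point, Jensen's inequality gives
$\E\ln G_1*\rho_0\geq\E\ln\rho_0$ and
\[
\E\ln G_2*\rho_0-R(0)\leq\E\ln Z_{2,0}\rho_0=\E\ln\rho_0-2\gamma .
\]
So $\E U(0)\leq C$. By Eq.~(\ref{osc}), moving the base point from $X$ to
$X'$ changes $\delta_vF$ by at most $U(X')+U(X'+v)+4y^2$. Apply
Eq.~(\ref{flat}) to this error and to $F(X'+v)-F(X')$. We find that
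$\E\sigma(\delta_vF)$ is within $C(r^2/M+r^{-1/4})$ of
$\E\sigma(F(v)-F(0))$. The latter vanishes by the symmetry $x\to v-x$.
Taking $r=M^{4/9}$ proves Eq.~(\ref{sign}).

(iii) {\em Height differences seen from $X$ are bounded in probability.}
Shift the past relative to the future, and define
\[
N_v=\int e^{F(x+v)+\tilde F(x)}dx,\qquad \ell=\ln(N_v/N_0).
\]
Translating $F$ and then reflecting both fields shows that $(N_0,N_v)$ and
$(N_v,N_0)$ have the same law. Thus $\E\sigma(\ell)=0$. Consider the three
variables
\begin{equation}
Y_1=\delta_vF+\delta_v\tilde F,\qquad Y_2=\delta_vF-\ell,\qquad
Y_3=\delta_{2v}F+\delta_v\tilde F-\ell .
\end{equation}
Integrating over $X$ with density $q$ gives $\E e^{Y_j}=1$ for each of them.
Their positive parts $Y_j^+$ therefore have mean at most one. Since $\sigma$
is odd, nondecreasing and has slope at most $1/M$,
\begin{equation}
B_1\equiv\sigma(\delta_vF)+\sigma(\delta_v\tilde F)\leq Y_1^+/M,\qquad
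B_2\equiv\sigma(\delta_vF)-\sigma(\ell)\leq Y_2^+/M .
\end{equation}
By Eq.~(\ref{sign}), $\E B_j\geq-CM^{-1/9}$, and hence
$\E|B_j|\leq CM^{-1/9}$. Outside an event of probability $CM^{-1/9}$ we thus
have $|B_1|,|B_2|\leq1/8$ and $Y_3\leq M/8$. There, $\delta_vF\leq-M$ forces
$\delta_v\tilde F\geq7M/8$ and $\ell\leq-7M/8$. It then forces
$\delta_{2v}F=Y_3+\ell-\delta_v\tilde F\leq-3M/2$. We conclude that
\begin{equation}
\PP(\delta_vF\leq-M)\leq\PP(\delta_{2v}F\leq-3M/2)+CM^{-1/9}.
\end{equation}
Iterate this inequality at fixed $L$. The errors form a geometric series,
and the remainder tends to zero because $F$ is bounded in the periodic box.
So, uniformly in $v$ and $L$,
\begin{equation}
\PP(\delta_vF\leq-M)=\PP(\delta_v\tilde F\leq-M)\leq CM^{-1/9}.
\label{tight}
\end{equation}

(iv) {\em Two replicas do not meet.} By Eq.~(\ref{tight}), the event
$q(X+v)\leq e^{-2M}q(X)$ has probability at most $CM^{-1/9}$. On the other
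hand, $q\leq2/V$ on at least half of the box. Averaging over $v$ gives
$\PP[Vq(X)\geq2e^{2M}]\leq CM^{-1/9}$. Take two independent polymers in the
same noise. At time $1$ they lie within a distance $r$ of each other with
probability at most $C(M^{-1/9}+r^de^{2M}/V)$. For fixed $r$ this tends to
zero when $L\to\infty$ and then $M\to\infty$.

It remains to control the other times in $[0,2]$. Given $X$ and the noise,
the mean of $e^{v\cdot(X_0-X)}$ is $\exp(v^2/2+\delta_vF)$. Now
$\delta_vF=Y_1-\delta_v\tilde F$ is bounded above in probability, uniformly
in $L$. Taking $v$ to be plus or minus each coordinate vector shows that
$X_0-X$ is bounded in probability. The same holds for $X_2-X$, and between
integer times the path is a Brownian bridge. Hence the probability $P_L$
that the two replicas come within the range of $R$ during $[0,2]$ tends to
zero.

(v) {\em The free energy gap closes.} We have
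\[
\langle e^H\rangle=
\frac{\int\tilde\rho_2\,Z_{2,0}\rho_0}{\int\tilde\rho_2\,G_2*\rho_0}.
\]
By stationarity, the mean logarithm of the numerator is
$\E\ln\int\tilde\rho_0\rho_0-2\gamma$. By Jensen's inequality and
translation invariance, that of the denominator is at least
$\E\ln\int\tilde\rho_0\rho_0$. Apply Eq.~(\ref{chen}) to the noise in
$(0,2)$, with $\rho_0$ and $\tilde\rho_2$ held fixed. Writing $X^{(1)}$ and
$X^{(2)}$ for the two replicas, we get
\begin{equation}
4\gamma\leq-2\,\E\ln\langle e^H\rangle
\leq\E\ln\Big\langle\exp\int_0^2R(X^{(1)}_t-X^{(2)}_t)\,dt\Big\rangle
\leq(e^{2R(0)}-1)P_L\to0 .
\end{equation}
This proves the claim, and with it Eqs.~(\ref{limits}) and (\ref{main}).

Refs.~\cite{basu,bf1} also consider a tensor crosscorrelation with an
antisymmetric part. They find that it shifts the upper critical dimension
and the exponents. However, their velocity and magnetic forces have
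autocorrelations proportional to $k_ik_j$. The transverse components of both
forces then have zero variance and vanish. The crosscorrelation must
therefore be proportional to $k_ik_j$ as well, and so has no antisymmetric
part. Gradient forcing, as in Eq.~(\ref{model}), is the only possibility
with these autocorrelations. Similarly, for long range noises the condition
$\tilde D(k)^2\leq D_1(k)D_2(k)$ prevents the crosscorrelation from being
more singular than both autocorrelations.

In $1d$ the cutoff can be removed. At fixed $t$ and $L$ the heights converge
in mean square as $\psi$ tends to a delta function \cite{bc,gk}.
Eq.~(\ref{ineq}) does not involve $\psi$, so it survives this limit.
Ref.~\cite{basu} left the $1d$ exponents open for $\tilde D\neq0$. By
Eq.~(\ref{kpz}) they are exactly the KPZ values, $\chi=1/2$ for the heights
and $z=3/2$ \cite{bqs}. Moreover, Dunlap, Gu and Komorowski \cite{dgk}
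proved that $\Gamma(L)/L$ lies between two positive multiples of $L^{-1/2}$
for large $L$. Eq.~(\ref{ineq}) then gives
\begin{equation}
|\mathcal E(L)-1|\leq CL^{-\theta/2}\qquad(d=1)
\end{equation}
at every coupling. For the model (\ref{model}), any dependence of this ratio
on $\tilde D$ is thus a finite size effect. In $d=2$, Eq.~(\ref{ineq}) still
gives equipartition whenever $\Gamma\to\infty$. We have not proved that
divergence, because the sum over scales in step (i) needs $d>2$.

What does this imply for MHD? Eq.~(\ref{ineq}) holds mode by mode, and
${\rm Im}\,S_\times$ is proportional to the cross spectrum of $h$ and
$\phi$. So wherever the nonlinearity makes $S$ much larger than the direct
input $gt$, the two energies equalise and the normalised crosscorrelation
disappears. If dynamic scaling is assumed, $gt/S\sim k^{d+2\chi-z}$ at
$t\sim k^{-z}$. Mode coupling theory starts by giving the cross spectrum the
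same scaling as the autospectra, and Eq.~(\ref{ineq}) rules this out
whenever $d+2\chi>z$. Our results concern short range forcing and
long-wavelength amplitudes. They do not exclude an effect of
crosscorrelations on the total energies, which depend on the cutoff. Nor do
they exclude one under the singular forcing used to model fully developed
turbulence.

In conclusion, for $d\geq3$ we have found the long-wavelength ratio of
magnetic to kinetic fluctuations at every coupling. Crosscorrelations affect
it only below $g_2$, where Eq.~(\ref{born}) gives their effect to all
orders. At and above $g_2$, and in particular throughout the rough phase,
the ratio is exactly one. It remains to treat $d=2$, unequal viscosities,
and perfectly coherent forcing ($\kappa=1$) at strong coupling.

\end{document}
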